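\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{The Full $L^q$ Spectrum of Bernoulli Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper determines the $L^q$ spectrum of the Bernoulli convolution in base $\beta\in(1,2)$ for all real $q$. The result holds for every exponentially separated base, hence for every rational base and for all bases outside a set of dimension zero. For these bases the spectrum was previously known for $q\ge0$. We show that it has one further linear piece, which comes from the points with a unique $\beta$-expansion. Below the golden ratio we obtain a pointwise result: every interior point has local dimension one, and has an expansion with any prescribed statistics of entropy at least $\log\beta$. The proof runs a beta-encoder with a flaky quantizer, and uses its tolerance to additive noise to turn its past decisions into dither.
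\end{abstract}

\section{Introduction}

A positional number system describes a real number by a sequence of digits, and the number of available descriptions depends on the base. In base $2$ a number has at most two expansions. Now let $1<\beta<2$, $c=1/(\beta-1)$ and $I=[0,c]$. Every $x\in I$ can be written as
\begin{equation}\label{exp}
x=\sum_{n=1}^\infty w_n\beta^{-n},\qquad w_n\in\{0,1\},
\end{equation}
usually in many ways. There are $2^n$ words of length $n$, and each is compatible with an interval of length $c\beta^{-n}$. So the number $N_n(x)$ of words that begin an expansion of $x$ equals $(2/\beta)^n$ on average. This surplus is what allows beta-encoders to work with imperfect quantizers \cite{DDGV}.

How evenly is the surplus distributed? The question concerns the \emph{Bernoulli convolution} $\nu$, the law of the series \eqref{exp} when the digits are fair coin tosses. Its unevenness is measured by the \emph{$L^q$ spectrum} $\tau(q)$, the scaling exponent of the sum of the $q$th powers of the masses of small balls. Positive $q$ detects heavy points and negative $q$ detects light ones.

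The heavy points are well understood. Extending work of Hochman \cite{H}, Shmerkin \cite{S} proved that under an exponential separation condition on $\beta$ no point is exponentially heavier than average. Consequently $\tau(q)=q-1$ for $q\ge0$.

An upper bound on mass does not prevent some balls from being very light, and light balls do occur. For $\beta$ above the golden ratio $\phi=(1+\sqrt5)/2$ there are interior points with only one expansion. For $\beta<\phi$ the number $N_n(x)$ grows exponentially at every interior point \cite{FS}, but the known exponents \cite{FS,B1} are smaller than $\log(2/\beta)$. To our knowledge it has remained open, even for almost every $\beta$, what $\tau(q)$ is for all $q<0$, and whether light interior points exist below the golden ratio.

In this paper we answer both questions for every exponentially separated base. We prove that
\[
\tau(q)=\min\Big\{q-1,\ q\,\frac{\log2}{\log\beta}-\dim_H U\Big\}\qquad\text{for all real }q,
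\]
where $U$ is the set of points with a unique expansion. For $\beta<\phi$ we prove that $N_n(x)=(2/\beta)^{n+o(n)}$ at \emph{every} interior point.

The method uses an invariant set like the one in the stability analysis of the golden ratio encoder of Daubechies, G\"unt\"urk, Wang and Y{\i}lmaz \cite{GRE}. They construct an invariant set with two features. Its two pieces overlap, so the quantizer may decide arbitrarily in the overlap. It is also mapped into itself with a margin, so small additive noise does no harm. We use the first feature to produce the noise that the second one tolerates. Runs of the encoder that end in nearly the same state can be continued with the same digits, and their discrepancy then travels along as an additive perturbation. Many independent perturbations of equal size add up to a nearly Gaussian dither. This makes even the worst input behave, for a while, like an average one.

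Two ideas are borrowed from other work. Erd\H{o}s and Komornik \cite{EK} filled gaps between sums of powers of $\beta$ by superposing small differences. Smoothing by the Berry--Esseen theorem is central to \cite{H}, and the accumulation of variance from many scales appears in the work of Varj\'u \cite{V} and Kittle \cite{K}.

The paper is organized as follows. Section \ref{basic} fixes notation and reviews earlier results. Sections \ref{scheme} and \ref{trees} introduce the encoder and the perturbations it carries, and Section \ref{moments} proves the main estimate. Section \ref{spectrum} derives the formula for $\tau$. Sections \ref{golden} and \ref{stat} treat bases below the golden ratio, including biased convolutions and digit statistics. Section \ref{rest} describes what is left open.

\section{Expansions, Spectra and Separation}\label{basic}

\subsection{Basic Notions for Expansions}

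For a binary word $w$ of length $|w|=n$, put
\[
\pi(w)=\sum_{j=1}^n w_j\beta^{-j},\qquad T_w(y)=\beta^n\big(y-\pi(w)\big).
\]
We call $T_w(y)$ the \emph{state} reached from $y$, and note that $T_{uv}=T_v\circ T_u$. The word $w$ begins an expansion of $x$ exactly when $T_w(x)\in I$, that is, when $x\in\pi(w)+\beta^{-n}I$. Since $\beta c=c+1$, the reflection $y\mapsto c-y$ exchanges the two digits.

Let $\nu_p$ be the law of \eqref{exp} for independent digits that equal $1$ with probability $p\in(0,1)$, so that $\nu=\nu_{1/2}$. The \emph{local dimension} of $\nu_p$ at $x$ is the limit of $\log\nu_p(B(x,r))/\log r$ as $r\to0$. The \emph{upper local dimension} is the upper limit. Define
\[
S_r(q)=\sup\sum_i\nu\big(B(x_i,r)\big)^q,\qquad \tau(q)=\lim_{r\to0}\frac{\log S_r(q)}{\log r},
\]
where the supremum is over families of disjoint closed balls centered in $I$. The existence of the limit will be part of our result.

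It is convenient to replace $U$ by a compact set. Let $V$ consist of the points having an expansion that uses $0$ only at states in $[0,1/\beta]$ and $1$ only at states in $[c/\beta,c]$. These intervals are disjoint, so this expansion is determined by the point. We call it the \emph{code}. The codes form a subshift. Let $\cL_n$ be its set of words of length $n$, and let $h_U=\lim\frac1n\log|\cL_n|$.

Both digits are possible exactly at the states in $[1/\beta,c/\beta]$. Hence $U\subset V$, and $V\setminus U$ is countable. If two codes first differ in position $j+1$, the two points are between $(c-1)\beta^{-j-1}$ and $c\beta^{-j}$ apart. Furstenberg's formula for the dimension of a subshift \cite[Proposition III.1]{Fu} therefore gives
\begin{equation}\label{dimU}
\dim_HU=h_U/\log\beta .
\end{equation}

\subsection{Separated Bases and Earlier Results}

\begin{defn}
The base $\beta$ is \emph{separated} if there is $C_0$ such that, for infinitely many $\ell$, any two distinct words of length $\ell$ satisfy $|\pi(u)-\pi(v)|\ge\beta^{-C_0\ell}$.
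\end{defn}

The bases that are not separated form a set of Hausdorff dimension zero. An algebraic base is separated unless it is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. For both facts see \cite{H}. In particular every rational base in $(1,2)$ is separated.

Padding words with zeros passes from length $\ell$ to any length in $[\ell/2,\ell]$ at the cost of doubling $C_0$. So a separated base has an integer $C\ge1$ with the following property: every positive integer has arbitrarily large multiples $\ell$ for which
\begin{equation}\label{sep}
|T_u(y)-T_v(y)|\ge\beta^{-C\ell}\qquad\text{for all $y$ and all distinct }u,v\in\{0,1\}^\ell .
\end{equation}

The following results are closest to ours.
\begin{enumerate}
\item \emph{Upper bounds on mass.} If $\beta$ is separated, then for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{frost}
\nu\big(B(x,r)\big)\le C_\epsilon r^{1-\epsilon}\qquad\text{for all }x\text{ and }r>0 .
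\end{equation}
This is Shmerkin's theorem \cite[Theorem 6.2 and Lemma 1.7]{S}, and it is the only result in this list that we use. Barral and Feng \cite{BF} computed the spectrum on $[0,1]$ for general self-similar measures on the line with exponential separation.

\item \emph{Dimension and densities.} The exact overlaps conjecture on the line has recently been proved \cite{KK1,OA}, and $L^p$ and continuous densities are studied in \cite{KK2}. To our knowledge these works do not bound $\nu$ from below at a prescribed point.

\item \emph{Light points.} Jordan, Shmerkin and Solomyak \cite{JSS} used unique expansions to find points of large local dimension. They also showed that there are no light interior points for almost every $\beta$ sufficiently close to $1$. For special algebraic bases, such as $\phi$, the spectrum is known for negative $q$ as well \cite{F1}.

\item \emph{Expansions of every point.} For $\beta<\phi$, each interior point has a continuum of expansions \cite{EJK}. It has one in which the ones have any given frequency sufficiently close to $1/2$ \cite{B2}. If $\beta<\sqrt2$ and $\beta^2$ is not a Pisot number, it has one that contains every finite word \cite{EK,F2}.
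\end{enumerate}

\section{The Self-Dithered Encoder}

\subsection{The scheme}\label{scheme}

Fix $a>0$ with $2\beta a<c-1$. The encoder may output $0$ at states $y\le c/\beta-a$ and may output $1$ at states $y\ge1/\beta+a$. Its quantizer is thus flaky on the nonempty interval
\[
\Sigma=[1/\beta+a,\ c/\beta-a].
\]
A word that obeys this rule from a given initial state is a \emph{run}. Put
\[
K=[a,c-a],\qquad K^\circ=[\beta a,c-\beta a],\qquad \delta=(\beta-1)a/2,\qquad J=[-\delta,\delta].
\]
The digit $0$ maps $[a,c/\beta-a]$ onto $K^\circ$, and the digit $1$ behaves symmetrically. Hence
\begin{equation}\label{margin}
\text{every step of a run maps $K$ into $K^\circ$, and }K^\circ+J+J=K .
\end{equation}
This is a one-dimensional version of the invariant set with a noise margin in \cite{GRE}.

We shall count words with weights. A \emph{weight} is a function $\omega$ from nonempty words to $(0,1]$ with $\omega(uv)\ge\omega(u)\omega(v)$. The main example is $\omega\equiv1$. Every weight satisfies $\omega(w)\ge e^{-\kappa|w|}$ for some $\kappa$. Define
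\[
\Omega_n=\sum_{|w|=n}\omega(w),\qquad P(\omega)=\lim_{n\to\infty}\frac{\log\Omega_n}{n},\qquad
Z_n(y)=\sum_{|w|=n,\ T_w(y)\in K^\circ}\omega(w).
\]
The limit exists by supermultiplicativity, and $Z_n\ge e^{-\kappa n}$ on $K$ by \eqref{margin}.

Fix $s>0$. Throughout, $z,z',z''$ are independent and uniform on $J$. The quantity to be estimated is the negative moment
\[
g_n=\sup\big\{\E\,Z_n(y+z)^{-s}:\ y+J\subset K\big\}.
\]
Two inequalities will be used repeatedly. On $J$, the density of $z+\beta^{-n}z'$ is at least half that of $z$. So for $f\ge0$,
\begin{equation}\label{split}
\E f(z)\le2\,\E f(z+\beta^{-n}z').
\end{equation}
Next, for a measure $m$ of total mass $M\in(0,\infty)$ and $f>0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\Big(\int f\,dm\Big)^{-s}\le M^{-s}\int f^{-s}\,\frac{dm}{M}.
\end{equation}

As a first application, observe that
\[
Z_{n+n'}(y+z+\beta^{-n}z')\ge\sum_{|w|=n,\ T_w(y+z)\in K^\circ}\omega(w)\,Z_{n'}\big(T_w(y+z)+z'\big).
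\]
By \eqref{split} and \eqref{jensen}, $g_{n+n'}\le2g_ng_{n'}$. We may therefore define
\[
A=\lim_{n\to\infty}\frac{\log g_n}{n},\qquad A_0=-s\big(P(\omega)-\log\beta\big).
\]
Both numbers are finite. The second is the value that $A$ would have if every point received its average share of the weight.

\subsection{Trees of nearby states}\label{trees}

The perturbations carried by the encoder take their values in sets of the following kind. Fix an integer $b\ge2$.

\begin{defn}
Let $\Lambda$ be a finite set of integers, called \emph{levels}. If $\Lambda$ is empty, a \emph{$\Lambda$-tree} is a set consisting of one real number. Otherwise let $t=\min\Lambda$. A $\Lambda$-tree is then a union of two $(\Lambda\setminus\{t\})$-trees which are at distance at least $\beta^{-t}$ from each other, and whose union has diameter at most $2b\beta^{-t}$.
\end{defn}

For any integer $t$, carrying out the splittings at the levels below $t$ divides a $\Lambda$-tree into subsets of equal cardinality. We call them its \emph{$t$-branches}. Each is a $(\Lambda\cap[t,\infty))$-tree of diameter at most $2b\beta^{-t}$. Multiplying a tree by $\beta^n$ lowers its levels by $n$.

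Large separated sets contain trees with many levels. The proof adapts Pajor's form of the Sauer--Shelah lemma \cite{P}.

\begin{lm}\label{extract}
Put $t(j)=\lceil j\log b/\log\beta\rceil$, and let $j_0,j_1\ge0$ be integers. Let $E$ be a subset of a half-open $b$-adic interval of length $b^{-j_0}$, with points at least $b^{-j_1}$ apart. If $d\ge0$ and $|E|>4^{j_1}b^d$, then $E$ contains a tree with more than $d$ levels, all in $[t(j_0),t(j_1)]$.
\end{lm}

\begin{IEEEproof}
Represent each point by its string of $b$-adic digits in positions $j_0+1,\dots,j_1$. Distinct points have distinct strings. Pass to a subset $E'$ with $|E'|\ge2^{-j_1}|E|$ in which all strings have the same pattern of parities. If two strings of $E'$ first differ in position $j$, their digits there differ by at least $2$. The distance between the two points is then between $b^{-j}$ and $b^{1-j}$, hence between $\beta^{-t(j)}$ and $2b\beta^{-t(j)}$.

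Say that a set of strings \emph{shatters} a set $D$ of positions if it has a nonempty subset whose prefix tree splits in two at every node in the positions of $D$, and nowhere else. In $E'$ such a subset is a $t(D)$-tree, and $t$ is injective. We claim that
\[
\sum_{D\text{ shattered by }E'}b^{|D|}\ge|E'|.
\]
For strings of length zero this is clear. In general, group the strings by their first digit. Let $D$ omit the first position, and suppose that $m$ of the groups shatter $D$. If $m\ge1$, then $E'$ shatters $D$. If $m\ge2$, it also shatters $D$ with the first position added. Since $m\le b$, these sets contribute at least $mb^{|D|}$ to the sum. The claim follows by induction on the length.

If every shattered set had at most $d$ elements, we would get $|E'|\le2^{j_1}b^d$, contrary to the hypothesis.
\end{IEEEproof}

\subsection{Negative moments}\label{moments}

The next proposition is the main estimate. It says that $A$ can exceed $A_0$ only because of points that have very few expansions.

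\begin{prop}\label{main}
Let $\beta$ be separated. Suppose that $h>0$ and $A_1\in\mathbb{R}$ satisfy
\begin{equation}\label{small}
\E\big[Z_n(y+z)^{-s};\ Z_n(y+z)\le2e^{hn}\big]\le e^{A_1n}
\end{equation}
for all large $n$ and all $y$ with $y+J\subset K$. Then $A\le\max\{A_0,A_1\}$.
\end{prop}

In outline, a long stretch of digits leaves behind many nearby states, and these can be grouped into trees. We carry $L$ trees at once, created on $L$ widely different time scales. Each has a positive density of levels, so a positive proportion of all levels is shared by many trees. At a shared level the state is smooth, and the moment grows at the rate $A_0$. If $A>A_0$, the resulting overall rate is smaller than $A$, which is impossible.

\begin{IEEEproof}
Suppose that $A>\max\{A_0,A_1\}$. Choose $b$ so that $\log b>\max\{h,\ 4C\log\beta\log4/h\}$, and set
\[
\rho=\frac{h}{4(C+2)\log b}<1,\qquad R=\lceil16/\rho\rceil,\qquad \eta=\min\Big\{\frac{A-A_0}{6R},\ \frac{A-A_1}{3}\Big\}.
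\]
After these choices, let $k$ be a large integer and put $L=\lceil\beta^{2k}\rceil$. We may assume that $L\ge C+2$ and $2bL\beta^{-3k}\le\delta$.

\emph{Step 1: Packets.} A \emph{packet} $\cP=(y;U_1,\dots,U_i)$ consists of a real number $y$ and $i\le L$ trees, with level sets $\Lambda_j\subset[3k,\infty)$, such that
\[
y+U_1+\dots+U_i+J\subset K .
\]
Appending the tree $\{0\}$ turns a packet with $i<L$ trees into one with $i+1$ trees. The \emph{load} of $\cP$ over $n$ steps is
\[
\lambda_n(\cP)=\sum_{j}\big|\Lambda_j\cap[3k,3k+n)\big|\le Ln .
\]

An \emph{$n$-branch} $\cB=(y;U_1',\dots,U_i')$ of $\cP$ is obtained by choosing a $(3k+n)$-branch of each tree. A word $w$ of length $n$ is \emph{good} for $(\cB,z)$ if the image
\[
T_w(\cB+z)=\big(T_w(y+z);\ \beta^nU_1',\dots,\beta^nU_i'\big)
\]
is again a packet. Every such image $\cP'$ has $\lambda_{n'}(\cP')=\lambda_{n+n'}(\cP)-\lambda_n(\cP)$. Let $F_n(\cP,z)$ be the total weight of the good words, averaged over all $n$-branches, and put
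\[
G_n(\cP)=\E\,F_n(\cP,z)^{-s}.
\]

Let $\xi=y+\xi_1+\dots+\xi_i$, where the $\xi_j$ are independent and uniform on the $U_j$. The set $\beta^n(U_1'+\dots+U_i')$ has diameter at most $2bL\beta^{-3k}\le\delta$. By \eqref{margin}, a word that sends one point of $y+z+U_1'+\dots+U_i'$ into $K^\circ$ is therefore good. Hence
\begin{equation}\label{FZ}
F_n(\cP,z)\ge\E_\xi Z_n(\xi+z),\qquad\text{and so}\qquad G_n(\cP)\le g_n .
\end{equation}
Concatenating good words gives
\begin{equation}\label{concat}
F_{n+n'}(\cP,z+\beta^{-n}z')\ge\operatorname*{avg}_{\cB}\ \sum_{w\text{ good for }(\cB,z)}\omega(w)\,F_{n'}\big(T_w(\cB+z),z'\big).
\end{equation}
By \eqref{split} and \eqref{jensen}, it follows that $G_{n+n'}(\cP)\le2G_n(\cP)\sup_{\cP'}G_{n'}(\cP')$, the supremum being over the images.

Put $\rho_i=\rho(L-i)/(2L)-\rho/4$. We shall prove the following by downward induction on $i$.

\medskip
\noindent\emph{Claim.} For $0\le i\le L$ there is $n_i$ such that every packet with $i$ trees satisfies
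\begin{equation}\label{claim}
\log\big(2G_n(\cP)\big)\le An-\eta\big(\lambda_n(\cP)/L+\rho_in\big)
\end{equation}
whenever $n$ is a multiple of $n_i$.
\medskip

Since $2G$ is submultiplicative and the load is additive, it suffices to treat $n=n_i$.

\emph{Step 2: The case $i=L$.} Take $n=n_L=3Rk$. Here $\rho_L=-\rho/4$. If $\lambda_n(\cP)\le\rho Ln/8$, the right side of \eqref{claim} is at least $An+\eta\rho n/8$. For large $k$, the claim then follows from \eqref{FZ}.

Suppose instead that $\lambda_n(\cP)>\rho Ln/8$. The levels above $n$ contribute at most $3kL\le\rho Ln/16$ to the load. So some level $t\in[3k,n]$ belongs to at least $\rho L/16$ of the sets $\Lambda_j$.

Condition on the $t$-branch that contains each $\xi_j$. The $\xi_j$ remain independent, and each ranges over a set of diameter at most $2b\beta^{-t}$. Those with $t\in\Lambda_j$ have variance at least $\beta^{-2t}/4$. Let $\bar y$ be the conditional mean of $\xi$. By convexity, $\bar y+J\subset K$.

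The variable $X=\beta^{t-k}(\xi-\bar y)$ is our dither. It is a sum of independent centered terms bounded by $2b\beta^{-k}$, and its variance lies in $[\rho/64,2b^2]$. By the Berry--Esseen theorem, its distribution function is within $O(\beta^{-k})$ of the Gaussian one with the same variance. Hence there are $c_1>0$ and an integer $e\ge1$, depending only on $\beta,a,b,\rho$, such that for large $k$,
\begin{equation}\label{BE}
X\text{ lies in any given subinterval of $[-c,c]$ of length $|K^\circ|\beta^{e-k}$ with probability at least }c_1\beta^{-k}.
\end{equation}

We now count words $uvw$ with $|u|=t-k$, $|v|=k-e$ and $|w|=n-t+e$. Using \eqref{split} twice, replace $z$ by $z+\beta^{-|u|}(z'+\beta^{-|v|}z'')$, at the cost of a factor $4$. The state after $uv$ is then $y'+z''$, where
\[
y'=T_v\big(T_u(\bar y+z)+z'+X\big).
\]
Keep only those $u$ with $T_u(\bar y+z)\in K^\circ$. For such $u$ and for \emph{every} $v$, the event $y'\in K^\circ$ asks $X$ to lie in an interval of the kind in \eqref{BE}. Indeed, both the interval $\pi(v)+\beta^{-|v|}K^\circ$ and the point $T_u(\bar y+z)+z'$ lie in $I$.

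The triples $(u,v,X)$ with $y'\in K^\circ$, weighted by $\omega(u)\omega(v)$ and by the law of $X$, therefore have total mass at least
\[
Z_{t-k}(\bar y+z)\;\Omega_{k-e}\;c_1\beta^{-k}.
\]
Each of them has continuations $w$ of total weight $Z_{n-t+e}(y'+z'')$. Apply \eqref{jensen}, and average first over $z''$ and then over $z'$ and $z$. Finally remove the conditioning, again by Jensen's inequality. In view of \eqref{FZ}, this gives
\[
G_n(\cP)\le4\,g_{t-k}\,\big(c_1\beta^{-k}\Omega_{k-e}\big)^{-s}\,g_{n-t+e}.
\]
We have $\log g_j\le Aj+o(k)$ uniformly in $j\le n$. Hence
\[
\log\big(2G_n(\cP)\big)\le An-(A-A_0)k+o(k).
\]
Since $\eta n\le(A-A_0)k/2$, this is at most $An-\eta n$ for large $k$, which implies \eqref{claim}. From now on $k$ and $L$ are fixed.

\emph{Step 3: From $i+1$ to $i$.} Let $\ell$ be a large multiple of $n_{i+1}$ that satisfies \eqref{sep}. Put $n'=(C+1)\ell$ and $n=n_i=\ell+n'$. The first $\ell$ steps will create a new tree, and the next $n'$ steps will use it.

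Let $\cP$ have $i$ trees. Fix $z$ and an $\ell$-branch $\cB$. Let $j_0$ be the least integer with $t(j_0)\ge3k$. Sort the good words $w$ into classes, according to the integer part of $\log\omega(w)$ and the $b$-adic interval of length $b^{-j_0}$ that contains $T_w(y+z)$. These states lie in an interval of length $c$, so there are $O(\ell)$ classes.

Apply Lemma \ref{extract} with $j_1=\lceil C\ell\log\beta/\log b\rceil$ and $d=\rho n$. The spacing hypothesis holds by \eqref{sep}. By the choice of $b$, for large $\ell$ we have $4^{j_1}b^d\le e^{h\ell/2}$ and $t(j_1)\le n'$. So from each class we can remove, one after another, sets $W$ of words whose states $T_w(y+z)$ form a tree $U_W$ with more than $\rho n$ levels, all in $[3k,n']$. We continue until at most $e^{h\ell/2}$ words remain in the class. Since $\omega\le1$, the words left over in all classes together have weight at most $e^{h\ell}/2$.

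Each $w\in W$ is good, so
\[
\cP_{\cB,W}=(0;\ \beta^\ell U_1',\dots,\beta^\ell U_i',\ U_W)
\]
is a packet with $i+1$ trees. Its load over $n'$ steps is at least $\lambda_n(\cP)-\lambda_\ell(\cP)+\rho n$. A word that is good for a branch of this packet remains good when the branch of $U_W$ is replaced by any one of its points. Also, the weights in $W$ differ by a factor of less than $3$. Writing $\omega(W)$ for their sum, we obtain
\begin{equation}\label{group}
\sum_{w\in W}\omega(w)\,F_{n'}\big(T_w(\cB+z),z'\big)\ge\tfrac13\,\omega(W)\,F_{n'}(\cP_{\cB,W},z').
\end{equation}

Define $Q$ and $Q'$ by
\[
\log Q=A\ell-\eta\Big(\frac{\lambda_\ell(\cP)}{L}+\rho_{i+1}\ell\Big),\qquad
\log Q'=An'-\eta\Big(\frac{\lambda_n(\cP)-\lambda_\ell(\cP)}{L}+\rho_{i+1}n'\Big),
\]
and put $\vartheta=\exp(-\eta\rho n/L)$. The induction hypothesis gives
\[
G_\ell(\cP)\le Q,\qquad 2G_{n'}\big(T_w(\cB+z)\big)\le Q',\qquad 2G_{n'}(\cP_{\cB,W})\le\vartheta Q'.
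\]

Write $F=F_\ell(\cP,z)$. If $F>e^{h\ell}$, then $\sum_W\omega(W)$, averaged over $\cB$, is at least $F/2$. In this case we insert \eqref{group} into \eqref{concat}. If $F\le e^{h\ell}$, we use \eqref{concat} as it stands. In both cases we apply \eqref{jensen} and average over $z'$. With \eqref{split}, the result is
\begin{equation}\label{two}
G_n(\cP)\le Q'\Big(6^s\vartheta\,G_\ell(\cP)+\E\big[F^{-s};\ F\le e^{h\ell}\big]\Big).
\end{equation}

It remains to bound the last term. The function $\psi(x)=\max\{0,\ x^{-s}-(2e^{h\ell})^{-s}\}$ is convex and nonincreasing, and $\psi(x)\ge(1-2^{-s})x^{-s}$ for $x\le e^{h\ell}$. By \eqref{FZ} and \eqref{small},
\[
(1-2^{-s})\,\E\big[F^{-s};\ F\le e^{h\ell}\big]\le\E\,\psi(F)\le\E_\xi\E\,\psi\big(Z_\ell(\xi+z)\big)\le e^{A_1\ell}\le e^{(A-3\eta)\ell}\le\vartheta Q .
\]
The last inequality holds because each of $\lambda_\ell(\cP)/L$, $\rho_{i+1}\ell$ and $\rho n/L$ is at most $\ell$.

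Thus \eqref{two} gives $2G_n(\cP)\le C_s\vartheta QQ'$, with $C_s$ depending only on $s$. For large $\ell$ we have $C_s\le\vartheta^{-1/2}$. Since $\rho_i=\rho_{i+1}+\rho/(2L)$, this is \eqref{claim}.

\emph{Step 4: Conclusion.} A packet without trees is a point $y$ with $y+J\subset K$. Its load is zero, and $\rho_0=\rho/4$. Following a good word by one more digit, and using \eqref{split} and \eqref{jensen}, we get
\[
g_{n+1}\le2g_1\sup_yG_n(y)\le g_1e^{(A-\eta\rho/4)n}
\]
for all multiples $n$ of $n_0$. This contradicts the definition of $A$.
\end{IEEEproof}

\subsection{The $L^q$ spectrum}\label{spectrum}

In this subsection $\omega\equiv1$. To apply Proposition \ref{main}, we show that points with few expansions are essentially no more numerous than points with one.

\begin{lm}\label{few}
For every $\epsilon>0$ one can choose $a$ and $h>0$ such that, for large $n$, the set $\{x\in K:Z_n(x)\le2e^{hn}\}$ has Lebesgue measure at most $e^{(h_U+\epsilon)n}\beta^{-n}$.
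\end{lm}

\begin{IEEEproof}
Choose $m$ with $(2|\cL_m|)^{1/m}\le e^{h_U+\epsilon/2}$. There are $m'\ge m$ and $a$ such that every run of length $m'$ from a point of $K$ that avoids $\Sigma$ begins with a word of $\cL_m$. Otherwise we could let $m'\to\infty$ and $a\to0$ along runs that all begin with the same word outside $\cL_m$. A limit of these runs would be the code of a point of $V$, a contradiction.

If $Z_n(x)\le2e^{hn}$, then $x$ has at most $2e^{hn}$ runs of length $n$. At each visit to $\Sigma$, choose the digit that has fewer continuations. This produces a run with at most $\log_2(2e^{hn})\le2hn$ visits, for large $n$.

Cut this run into blocks of length $m$. A block can fail to be in $\cL_m$ only if a visit, or the end of the run, occurs within $m'$ steps of its start. There are at most $(2hn+1)m'$ such blocks. So the number of possible runs is at most
\[
2^{\lceil n/m\rceil}\,|\cL_m|^{n/m}\,2^{(2hn+1)mm'} .
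\]
For small $h$ and large $n$ this is less than $c^{-1}e^{(h_U+\epsilon)n}$. Each run confines $x$ to an interval of length $c\beta^{-n}$.
\end{IEEEproof}

\begin{thm}\label{Lq}
Let $\beta\in(1,2)$ be separated. For every real $q$, the limit $\tau(q)$ exists and
\[
\tau(q)=\min\Big\{q-1,\ q\,\frac{\log2}{\log\beta}-\dim_HU\Big\}.
\]
\end{thm}

\begin{IEEEproof}
For $q\ge0$ the minimum is $q-1$, and the formula is the known consequence of \eqref{frost} and H\"older's inequality. So let $q=-s<0$. By \eqref{dimU}, we have to show that for $r\asymp\beta^{-n}$,
\begin{equation}\label{goal}
S_r(-s)=\max\big\{\beta^{(1+s)n},\ 2^{sn}e^{h_Un}\big\}\,e^{o(n)} .
\end{equation}

We start with the upper bound. Since $Z_n\ge1$ on $K$, Lemma \ref{few} shows that \eqref{small} holds with $A_1=h_U-\log\beta+2\epsilon$. Proposition \ref{main} gives
\[
A\le A^*:=\max\{-s\log(2/\beta),\ h_U-\log\beta+2\epsilon\}.
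\]
Covering $K$ by finitely many intervals $y+J\subset K$, we find $\int_KZ_n^{-s}=O(g_n)$.

Near the left endpoint, a point $x\in[a\beta^{-j},a\beta^{1-j})$ with $1\le j<n$ has $\beta^jx\in K$ and $N_n(x)\ge Z_{n-j}(\beta^jx)$. These points contribute $O(\beta^{-j}g_{n-j})$ to $\int_IN_n^{-s}$. The points $x<a\beta^{1-n}$ contribute $O(\beta^{-n})$, and the right endpoint is symmetric. As $A^*\ge-\log\beta$, we get
\[
\int_IN_n(x)^{-s}\,dx\le e^{A^*n+o(n)} .
\]

Take $n$ minimal with $2c\beta^{-n}\le r$. If $x\in I$ is within $r/2$ of $x_i$, then $\nu(B(x_i,r))\ge2^{-n}N_n(x)$. Integrating over such $x$ and summing over the balls gives
\[
S_r(-s)\le(2/r)\,2^{sn}\int_IN_n^{-s}.
\]
Letting $\epsilon\to0$ proves the upper bound in \eqref{goal}.

For the lower bound, take $M\asymp1/r$ disjoint balls. Their masses add up to at most $1$, so convexity gives $S_r(-s)\ge M^{1+s}$. This is the first term of \eqref{goal}.

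For the second term, take $n$ maximal with $3r\le\min\{1,(c-1)/\beta\}\beta^{-n}$. For each word of $\cL_n$, choose a point of $V$ whose code begins with it. The balls of radius $r$ around these points are disjoint. Let $x$ be one of the points, and suppose that $\pi(u)+\beta^{-n}I$ meets $B(x,r)$, where $|u|=n$. Then $-1<T_u(x)<c+1$.

If $u$ first departs from the code of $x$ by using a $1$, the state becomes nonpositive. Any further $1$ would make it at most $-1$ for good, so the rest of $u$ consists of zeros. The other kind of departure is symmetric. Hence there are at most $n+1$ such words $u$, and $\nu(B(x,r))\le(n+1)2^{-n}$. This gives $S_r(-s)\ge|\cL_n|\,2^{sn}(n+1)^{-s}$, as required.
\end{IEEEproof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The two lines meet at $q=-(1-\dim_HU)\log\beta/\log(2/\beta)$, and $\tau$ is not differentiable there. It is linear on either side.
\item By \cite{GS}, $\dim_HU=0$ up to the Komornik--Loreti constant $1.787\ldots$ For separated bases in this range, the spectrum is therefore $\min\{q-1,\ q\log2/\log\beta\}$.
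\end{enumerate}

\subsection{Every point: the case $\beta<\phi$}\label{golden}

The condition $\beta<\phi$ is equivalent to $1<c/\beta$. We can then choose $a$ so small that $1+\beta a\le c/\beta-a$. A state to the left of $\Sigma$ is mapped below $1+\beta a$, so no run can jump over $\Sigma$. Outside $\Sigma$, each step multiplies the distance to the nearer endpoint of $I$ by $\beta$. Every run from $K$ therefore visits $\Sigma$ at bounded intervals. As in \cite{FS}, it follows that the number of runs grows exponentially, uniformly on $K$.

For a weight $\omega$, put $m_n=\inf_{y\in K}Z_n(y)$. This sequence is positive and supermultiplicative, so
\[
\gamma(\omega)=\lim_{n\to\infty}\frac{\log m_n}{n}
\]
exists. We have just seen that $\gamma(1)>0$.

\begin{thm}\label{every}
Let $\beta<\phi$ be separated, and let $\omega$ be a weight with $P(\omega)>\log\beta$. Then $\gamma(\omega)\ge P(\omega)-\log\beta$. Consequently, uniformly for $x$ in compact subsets of $(0,c)$,
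\[
\sum_{|w|=n,\ T_w(x)\in I}\omega(w)\ge\Omega_n\,\beta^{-n}e^{-o(n)} .
\]
\end{thm}

\begin{IEEEproof}
Suppose first that $\gamma(\omega)>0$. With $h=\gamma(\omega)/2$, the event in \eqref{small} is empty for large $n$. So Proposition \ref{main} gives $A\le A_0$, for every $s>0$.

Let $y\in K$, and take one step to a state $y_1\in K^\circ$. The event $|z|\le\delta\beta^{-n}$ has probability $\beta^{-n}$, so some such $z$ satisfies $Z_n(y_1+z)^{-s}\le\beta^ng_n$. Every word counted by $Z_n(y_1+z)$ sends $y_1$ into $K^\circ+J\subset K$, and one more step reaches $K^\circ$. Hence $m_{n+2}\ge e^{-2\kappa}(\beta^ng_n)^{-1/s}$, and
\[
\gamma(\omega)\ge P(\omega)-\log\beta-(\log\beta)/s .
\]
Letting $s\to\infty$ proves the claim in this case.

In general, consider the weights $\omega^\theta$ for $0\le\theta\le1$. They satisfy $P(\omega^\theta)\ge P(\omega)$. By the first case, $\gamma(\omega^\theta)$ never lies in the interval $(0,P(\omega)-\log\beta)$. It is positive at $\theta=0$, and it is a $\kappa$-Lipschitz function of $\theta$. So it is at least $P(\omega)-\log\beta$ throughout.

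The last statement follows because a run from a compact subset of $(0,c)$ enters $K$ within a bounded time.
\end{IEEEproof}

For $\theta,p\in[0,1]$, let $H(\theta)$ be the binary entropy and $D(\theta\|p)$ the binary relative entropy, both in natural logarithms. Put
\[
\alpha_p=1+\frac{\min\{D(\theta\|p):H(\theta)\ge\log\beta\}}{\log\beta}.
\]

\begin{cor}\label{local}
Let $\beta<\phi$ be separated.
\begin{enumerate}
\item At every $x\in(0,c)$, we have $N_n(x)=(2/\beta)^{n+o(n)}$, and $\nu$ has local dimension $1$.
\item For every $p\in(0,1)$, the upper local dimension of $\nu_p$ is at most $\alpha_p$ at every $x\in(0,c)$. The local dimension equals $\alpha_p$ at Lebesgue almost every $x\in I$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
We have $2^{-n}N_n(x)\le\nu(B(x,c\beta^{-n}))$. Theorem \ref{every} with $\omega\equiv1$ bounds the left side from below, and \eqref{frost} bounds the right side from above. This proves the first part.

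For the second part, fix $\theta$ with $H(\theta)>\log\beta$. For a word of length $n$ with $j$ ones, put
\[
\omega(w)=\exp\Big(-|j-\theta n|\,\Big|\log\frac{p}{1-p}\Big|\Big).
\]
This is a weight with $P(\omega)\ge H(\theta)$, and $p^j(1-p)^{n-j}\ge\omega(w)\,e^{-n(H(\theta)+D(\theta\|p))}$. Theorem \ref{every} gives
\[
\nu_p\big(B(x,c\beta^{-n})\big)\ge\beta^{-n}e^{-nD(\theta\|p)-o(n)} .
\]
Optimizing over $\theta$ yields the bound $\alpha_p$.

Conversely, count the words of length $n$ with $j$ ones for which $\pi(w)+\beta^{-n}I$ meets $B(x,\beta^{-n})$. The integral of this count over $x$ is at most $(c+2)\beta^{-n}e^{nH(j/n)}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $x$ the count is at most $n^3\beta^{-n}e^{nH(j/n)}$ for all large $n$ and all $j$. In particular it vanishes unless $H(j/n)\ge\log\beta-o(1)$. Summing over $j$ gives $\nu_p(B(x,\beta^{-n}))\le\beta^{-\alpha_pn+o(n)}$.
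\end{IEEEproof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For every bias $p$, no interior point is exponentially lighter than a Lebesgue typical point.
\item The threshold $\phi$ cannot be raised. For $\beta>\phi$, the interior point $1/(\beta^2-1)$ has only the expansion $0101\ldots$
\end{enumerate}

\subsection{Digit statistics}\label{stat}

Theorem \ref{every} also determines which statistics an encoder can impose on its output for all inputs. Let $\mu$ be a shift-invariant probability measure on binary sequences, with entropy $h(\mu)$. A sequence is \emph{$\mu$-generic} if every finite word occurs in it with the frequency given by $\mu$.

\begin{cor}
Let $\beta<\phi$ be separated. If $h(\mu)\ge\log\beta$, then every $x\in(0,c)$ has a $\mu$-generic expansion. If $h(\mu)<\log\beta$, then almost every $x\in I$ has none. In particular, every interior point has a normal expansion.
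\end{cor}

\begin{IEEEproof}
Let $h(\mu)\ge\log\beta$, and fix $m\ge2$. Mix $\mu$ with the fair coin measure, giving the latter weight $1/m$. Let $\mu'$ be the Markov measure of order $m-1$ that has the same $m$-block marginals as this mixture. It is ergodic, and its entropy is at least that of the mixture. So $h(\mu')>\log\beta$.

Let $\Delta(w)$ be the sum, over words $u$ of length $m$, of the absolute difference between the number of occurrences of $u$ in $w$ and $|w|\mu'[u]$. Then $\Delta(vw)\le\Delta(v)+\Delta(w)+m$, so
\[
\omega(w)=\exp\big(-m(\Delta(w)+m)\big)
\]
is a weight. The ergodic theorem and the Shannon--McMillan theorem give $P(\omega)\ge h(\mu')$.

By Theorem \ref{every}, there is $\ell_m\ge m^2$ with $Z_{\ell_m}\ge1$ on $K$. So from every $y\in K$, some word $w$ of length $\ell_m$ returns to $K$ and has $\omega(w)\ge2^{-\ell_m}$. It has $\Delta(w)\le\ell_m/m$, so its $m$-block frequencies are within $3/m$ of those of $\mu$ in the $\ell^1$ norm.

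Starting from $x$, first run into $K$. Then, for $m=2,3,\dots$ in turn, append $m\ell_{m+1}$ such words. The states remain bounded, so the resulting sequence is an expansion of $x$. It is $\mu$-generic by construction.

Now let $h(\mu)<\log\beta$. By the standard count of block types, there are $m$, $\epsilon>0$ and $h'<\log\beta$ such that, for large $n$, at most $e^{h'n}$ words of length $n$ have $m$-block frequencies within $\epsilon$ of those of $\mu$. Their intervals have total length at most $ce^{h'n}\beta^{-n}$. This is summable, and the Borel--Cantelli lemma completes the proof.
\end{IEEEproof}

The same count with $m=1$ gives the converse for a single digit. Thus, for separated $\beta<\phi$, every interior point has an expansion in which the ones have frequency $\theta$ if and only if $H(\theta)\ge\log\beta$.

\section{Remaining bases and finer scales}\label{rest}

Separation entered the proof of Proposition \ref{main} only in Step 3, where it ensured that a tree created in $\ell$ steps has all its levels within $O(\ell)$ further steps. Some hypothesis of this kind is necessary. For Pisot bases, $N_n(x)$ grows at a rate strictly below $\log(2/\beta)$ at almost every point \cite{FS}, so Corollary \ref{local} fails for them. We do not know whether our results hold for every base that is not a root of a polynomial with coefficients in $\{-1,0,1\}$.

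All of our estimates allow a factor $e^{o(n)}$. This is inherent in the method, which smooths the state at a positive proportion of times but not at a time chosen in advance. In particular, we make no claim that $\nu$ has a density that is positive at every interior point.

\end{document}
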